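# Black Hole Remnants from Dynamical Dimensional Reduction below $d_s=8/5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many approaches to quantum gravity predict that the spectral dimension $d_s$ drops below four at short distances. Saueressig and Khosravi encoded this drop in the propagator of the Hawking radiation and concluded that it cannot produce a black hole remnant. We show that it can, using their prescription and the unmodified Schwarzschild geometry. In their black-body approximation we derive a necessary and sufficient criterion for a finite lifetime, valid for every completely monotone dressing of the propagator. The critical dimension is $d_s=8/5$. We then include all multipoles with their exact gray-body factors. For propagators with power-law falloff, the lifetime remains infinite whenever $d_s\le 8/5$. For $d_s\le4/3$ we obtain the leading luminosity in closed form and find that the gray-body factors drop out of it.

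## I. Introduction

A black hole emitting Hawking radiation [1] heats up as it loses mass, and the semi-classical description has it disappear in a finite time with diverging luminosity. Whether quantum gravity leaves a remnant instead matters for the information problem and for the fate of primordial black holes [2].

A candidate mechanism shared by many quantum gravity programs is dynamical dimensional reduction [3]. The short-distance spectral dimension is often quoted as $d_s\approx2$, but its value is not settled. Causal Dynamical Triangulations gave $1.80\pm0.25$ [4] and, in a later study, values close to $3/2$ [5]. Euclidean Dynamical Triangulations gave $1.44\pm0.19$ [6].

The consequences for evaporation have been studied by changing the geometry [7,8] or the dispersion relation [9]. Nonlocal dynamics which switches off the radiation has been considered in [10]. The work closest to ours is that of Saueressig and Khosravi [11], who keep the Schwarzschild geometry and take the luminosity $L$ to be linear in the propagator. For a model with $d_s=2$ they find a bounded luminosity and a finite lifetime. For general $d_s$ they change the dimension of the thermal momentum integral by hand, which gives $L\propto M^{2-d_s}$ and no remnant for any admissible $d_s$. Gray-body factors are neglected throughout.

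The linear prescription was used earlier for accelerated detectors by Alkofer et al. [12], who related the suppression of the rates to the spectral dimension. Dai and Stojkovic [13] used it, with numerically computed gray-body factors, for the Hawking emission of unparticles.

In this work we apply the prescription to arbitrary $d_s$. We find the scaling $L\propto M^{8/d_s-4}$, saturating at $M^2$ for $d_s<4/3$. This agrees with the estimate $M^{2-d_s}$ only at $d_s=4$ and $d_s=2$, the two values realized by the model of [11]. For $d_s\le8/5$ it reverses the conclusion drawn there.

Sects. II and III collect the emission formulas and the propagators. Sect. IV contains the results and their derivation, and Sect. V discusses their scope.

## II. Hawking emission in a nutshell

We use Planck units. A Schwarzschild black hole has radius $r_h=2M$ and inverse temperature $\beta=8\pi M$, and it evolves according to $dM/dt=-L(M)$. As in [11], we speak of a remnant if $M=0$ is not reached in finite time.

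For a scalar of mass $m$, the black-body approximation of [11] is

$$L_b(M;m)=16\pi M^2\int\frac{d^3p}{(2\pi)^3}\frac{E}{e^{\beta E}-1},\qquad E^2=\vec p^{\,2}+m^2. \tag{1}$$

The full luminosity of a minimally coupled scalar contains the gray-body factors $\mathcal T_l$ [1,14]:

$$L_g(M;m)=\frac1{2\pi}\sum_{l\ge0}(2l+1)\int_m^\infty\frac{\omega\,\mathcal T_l(\omega,m)}{e^{\beta\omega}-1}\,d\omega=\frac{\Phi(r_h^2m^2)}{r_h^2}. \tag{2}$$

The last equality defines the dimensionless function $\Phi$.

Let $G(q)$ be the Euclidean propagator, with $q=p^2$. Linearity in the propagator means

$$G(q)=\int\frac{\rho(d\mu)}{q+\mu}\quad\Longrightarrow\quad L(M)=\int\rho(d\mu)\,L(M;\sqrt\mu). \tag{3}$$

This is our physical assumption. The model of [11] is $\rho=\delta_0-\delta_{m^2}$.

## III. Dressed propagators in a nutshell

Write $G(q)=Z(q)/q$ with $Z(0)=1$. The return probability and the spectral dimension are

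$$P(T)=\frac1{16\pi^2}\int_0^\infty q\,e^{-T/G(q)}dq,\qquad d_s=-2\lim_{T\to0}\frac{d\ln P}{d\ln T}.$$

We set $\alpha=4/d_s-1$, so that $d_s=2,\ 8/5,\ 4/3$ correspond to $\alpha=1,\ 3/2,\ 2$. We consider two classes of propagators.

**Class I.** The dressing $Z$ is completely monotone. By Bernstein's theorem this means that, for a probability distribution function $g$ on $[0,\infty)$,

$$Z(q)=\int e^{-q\tau}dg(\tau),\qquad G(q)=\int_0^\infty g(\tau)e^{-q\tau}d\tau. \tag{4}$$

In this class the spectral dimension controls the falloff of $Z$. To see this we use Karamata's theorem [15]. A positive measure has cumulative function $\nu(y)$ regularly varying with index $\kappa\ge0$ at $\infty$ (at $0$) if and only if its Laplace transform $\hat\nu$ is regularly varying with index $-\kappa$ at $0$ (at $\infty$). In that case $\nu(y)\sim\hat\nu(1/y)/\Gamma(1+\kappa)$.

If $d_s$ exists, $P$ is regularly varying with index $-d_s/2$. Moreover, $32\pi^2P$ is the Laplace transform of $d[q(y)^2]$, where $q(y)$ inverts the increasing function $y=1/G(q)$. Hence $q(y)$ has index $d_s/4$. For $d_s>0$ it follows that $Z$ has index $-\alpha$, and a second application of the theorem gives

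$$g(\tau)\sim Z(1/\tau)/\Gamma(1+\alpha),\qquad \tau\to0. \tag{5}$$

For $d_s=0$, $Z$ decays faster than any power.

**Class II.** Here $G>0$ has the representation (3), $Z\sim Aq^{-\alpha}$ with $A,\alpha>0$, and

$$\rho=\rho_1-\frac{A\sin\pi\alpha}{\pi}\,\mu^{-1-\alpha}\,\mathbf 1_{\mu>1}\,d\mu,\qquad\int(1+\mu)^\alpha|\rho_1|(d\mu)<\infty. \tag{6}$$

The explicit tail is the spectral density of $Aq^{-1-\alpha}$. Rescaling $q$ in $P(T)$ gives $d_s=4/(1+\alpha)$. Expanding $G$ in $1/q$ gives the sum rules

$$\int\mu^j\rho(d\mu)=0\quad(0\le j<\alpha,\ j\in\mathbb Z),\qquad\int\mu^\alpha\rho(d\mu)=(-1)^\alpha A\quad\text{if }\alpha\in\mathbb N. \tag{7}$$

Every $d_s\in(0,4)$ is realized by a member of both classes, namely

$$Z=(1+q/m_*^2)^{-\gamma}\prod_{j=1}^n(1+q/m_j^2)^{-1},\qquad\alpha=n+\gamma,$$

with distinct $m_j<m_*$ and $0\le\gamma<1$. The model of [11] has $n=1$, $\gamma=0$.

## IV. Evaporation in the presence of a dimensional flow

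### A. Black-body analysis

In (1) we expand the Bose factor and use

$$Ee^{-bE}=\partial_b^2\int_0^\infty(\pi\tau)^{-1/2}e^{-b^2/4\tau-\tau E^2}d\tau$$

at $b=n\beta$. The momentum integral is then Gaussian, and the mass enters only through $e^{-m^2\tau}$. Since $\int\rho(d\mu)e^{-\mu\tau}=g(\tau)$, the prescription (3) becomes

$$L_b(M)=\frac{M^2}{2\pi}\int_0^\infty g(\tau)\,\theta(\tau/\beta^2)\,\frac{d\tau}{\tau^3}, \tag{8}$$

$$\theta(z)=2\sum_{n\ge1}\Big(\frac{n^2}{2z}-1\Big)e^{-n^2/4z}=1-32\pi^{5/2}z^{3/2}\sum_{j\ge1}j^2e^{-4\pi^2j^2z}.$$

The second form follows by Poisson summation. Eq. (8) also extends (3) to members of Class I without a spectral measure, such as $Z=e^{-q/m^2}$.

The first series is positive for $z\le1/2$. For $z\ge1/2$ the term subtracted in the second form is decreasing and below $10^{-5}$. Thus $0<\theta<1$, $\theta(\infty)=1$, and $\theta$ vanishes faster than any power at $z=0$.

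**Theorem 1.** *Let $G$ be in Class I and set $\mathcal N(p)=\int_0^{p^2}q^2G(q)\,dq$.*

*(a) For all $M>0$, the ratio of $L_b(M)$ to $M^2\mathcal N(1/M)$ lies between two positive absolute constants. Hence the lifetime is finite if and only if*

$$\int^\infty\frac{dp}{\mathcal N(p)}<\infty. \tag{9}$$

*In particular, it is finite for $d_s>8/5$ and infinite for $d_s<8/5$.*

*(b) If $d_s>4/3$, then $L_b\sim c_b(\alpha)\,Z(M^{-2})/M^2$ as $M\to0$, where*

$$c_b(\alpha)=\frac{(4\pi)^{2\alpha-4}}{\pi}\,\frac{(3-2\alpha)\,\zeta(4-2\alpha)\,\Gamma(2-\alpha)}{\Gamma(1+\alpha)}>0. \tag{10}$$

*(c) As $M\to0$,*

$$L_b\sim\frac A{2\pi}M^2\ln\frac1M\quad\text{if }Z\sim Aq^{-2},\qquad L_b\sim\frac{\mathcal N(\infty)}{4\pi}M^2\quad\text{if }d_s<\frac43. \tag{11}$$

*Proof.* (a) By Fubini's theorem, $L_b=\frac{M^2}{2\pi}\int\Theta(\tau)\,dg(\tau)$ with $\Theta(\tau)=\int_\tau^\infty\theta(\tau'/\beta^2)\,\tau'^{-3}d\tau'$. The ratio

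$$\Theta(\tau)\Big/\int_0^{1/M^2}qe^{-q\tau}dq$$

depends only on $\tau/M^2$. It is continuous and positive, with finite positive limits at $0$ and $\infty$, so it is bounded above and below. Integrating against $dg$ and using (4) gives the two-sided bound.

Setting $p=1/M$ in $\int_0dM/L_b$ gives (9). Regular variation of $Z$ implies $\mathcal N(p)=p^{\max(4-2\alpha,0)+o(1)}$, which locates the threshold at $\alpha=3/2$.

(b) Put $\tau=\beta^2z$ in (8). By (5), $g(\beta^2z)/g(\beta^2)\to z^\alpha$. This ratio is at most $1$ for $z\le1$. By Potter's bound [15] and $g\le1$, it is at most $Cz^{\alpha+\epsilon}$ for $z\ge1$. Dominated convergence therefore applies for $\alpha<2$, and the limiting integral is

$$\int_0^\infty z^{\alpha-3}\theta(z)\,dz=2\cdot4^{2-\alpha}(3-2\alpha)\,\zeta(4-2\alpha)\,\Gamma(2-\alpha).$$

This follows by termwise integration for $\alpha<3/2$ and by analytic continuation for $\alpha<2$. It is positive because $\theta>0$. Using (5) and $Z(\beta^{-2})\sim(8\pi)^{2\alpha}Z(M^{-2})$ gives (10).

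(c) In the first case $g\sim A\tau^2/2$, so the integral in (8) is asymptotic to $(A/2)\ln\beta^{-2}$. In the second case it converges to $\int g\,\tau^{-3}d\tau=\mathcal N(\infty)/2$ by dominated convergence. ∎

As a check, $c_b(0)=1/(7680\pi)$ is the standard massless value. The value $c_b(1)=1/(96\pi)$ shows that the parameter $b\approx0.0125$ fitted in [11] is exactly $1/80$. At the critical point the pole of $\zeta$ cancels the zero of $3-2\alpha$, and $c_b(3/2)=1/(3\pi^2)$.

For $Z\sim Aq^{-\alpha}$, integrating $dM/dt=-L_b$ gives the following endpoints.

| $d_s$ | final stage |
|---|---|
| $8/5<d_s\le4$ | $M=0$ at finite time |
| $8/5$ | $\ln M\sim-At/(3\pi^2)$ |
| $4/3<d_s<8/5$ | $M\sim[(2\alpha-3)c_bAt]^{-d_s/(8-5d_s)}$ |
| $4/3$ | $M\sim2\pi/(At\ln t)$ |
| $d_s<4/3$ | $M\sim4\pi/(\mathcal N(\infty)\,t)$ |

### B. Including the gray-body factors

The slow decay results from cancellations between the masses in (3), and gray-body factors could spoil these. For example, a term $m^2\ln m$ in $L_g(M;m)$ would survive the sum rules (7) and produce a luminosity which does not vanish at $M=0$. Such terms are a real concern, because a massive field feels the long-range Newtonian potential. The following expansion, proved in Sect. IV C, excludes them.

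**Proposition.** *The function $\Phi$ is continuous and obeys $0\le\Phi(s)\le Ce^{-\sqrt s}$. There are constants $\Phi_0>0$, $\Phi_1$, $\Phi_2$ such that, as $s\to0^+$,*

$$\Phi(s)=\Phi_0+\Phi_1s+\frac{s^2}{16\pi}\ln\frac1s+\Phi_2s^2+o(s^2). \tag{12}$$

The logarithm is the counterpart of the familiar $m^4\ln m$ term in flat-space thermal field theory [16].

**Theorem 2.** *Let $G$ be in Class II.*

*(a) For $4/3<d_s<4$, we have $L_g=(c_g(\alpha)+o(1))\,A\,M^{8/d_s-4}$ as $M\to0$. The function $c_g$ is real analytic on $(0,2)$, is positive near both endpoints, and has at most finitely many zeros.*

*(b) For $d_s\le4/3$, $L_g$ obeys (11), with the same coefficients as $L_b$.*

*(c) For $d_s\le8/5$ the lifetime is infinite for every initial mass. For all but finitely many $d_s>8/5$, the integral $\int_0dM/|L_g|$ converges at $M=0$.*

*Proof.* Let $\tilde\Phi$ be $\Phi$ minus those of the terms $\Phi_0,\ \Phi_1s,\ \Phi_2s^2$ whose degree is below $\alpha$. By (7),

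$$r_h^2L_g=\int\rho(d\mu)\,\tilde\Phi(r_h^2\mu).$$

(a) For $\alpha\in(0,2)\setminus\{1\}$, the function $\tilde\Phi(s)/s^\alpha$ is bounded and tends to $0$ as $s\to0$. Hence $\rho_1$ contributes $o(r_h^{2\alpha})$ by dominated convergence. The tail in (6) gives $c_g=-4^{\alpha-1}\pi^{-1}\sin(\pi\alpha)\,I(\alpha)$, where

$$I=\int_0^\infty\frac{\tilde\Phi\,ds}{s^{1+\alpha}}=\int_0^1\frac{\Phi-\Phi_0-\Phi_1s}{s^{1+\alpha}}ds+\int_1^\infty\frac{\Phi\,ds}{s^{1+\alpha}}-\frac{\Phi_0}\alpha+\frac{\Phi_1}{1-\alpha}.$$

The sine cancels both poles. This gives $c_g(0)=\Phi_0/4$ and $c_g(1)=-\Phi_1$. The latter agrees with the direct limit at $\alpha=1$, where $L_g\to\Phi_1\int\mu\rho=-A\Phi_1$. The logarithm in (12) gives $c_g\sim1/[4\pi(2-\alpha)]$ as $\alpha\to2$. An analytic function which is nonzero near both ends of an interval has finitely many zeros in it.

(b) For $\alpha=2$, dominated convergence and $\int\mu^2\rho=A$ give $L_g\sim A\,r_h^2\ln(r_h^{-2})/16\pi$.

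For $\alpha>2$, write $\tilde\Phi=s^2\ln(1/s)/16\pi+e(s)$. Then $e=o(s^2)$ at zero and $|e|\le Cs^2\ln(2+s)$, so $e$ contributes $o(r_h^4)$. Since $\int\mu^2\rho=0$,

$$\frac{L_g}{M^2}\to-\frac1{4\pi}\int\mu^2\ln\mu\,\rho(d\mu)=\frac{\mathcal N(\infty)}{4\pi}.$$

The last equality follows by integrating $q^2/(q+\mu)$ up to a cutoff and using (7).

(c) For $\alpha\ge3/2$, parts (a) and (b) give $|L_g|\le CM$ at small $M$. Thus $M$ decreases at most exponentially there and never reaches zero. The second claim follows from (a) whenever $c_g\ne0$. ∎

### C. Derivation of the small-mass expansion

Set $r_h=1$, $s=m^2$, $\lambda=l(l+1)$, $\Delta=r(r-1)$, and

$$k=\sqrt{\omega^2-s},\qquad\eta=\frac{\omega^2+k^2}{2k},\qquad N_l(\omega,s)=\frac{\mathcal T_l}{e^{4\pi\omega}-1}.$$

The radial Klein–Gordon equation is

$$(\Delta f')'+Uf=0,\qquad U=\frac{\omega^2r^3}{r-1}-sr^2-\lambda. \tag{13}$$

Let $f$ be the solution with $f\sim e^{ikr}r^{i\eta-1}$ as $r\to\infty$ in $0\le\arg r\le\pi$ [17]. Near the horizon, $f\simeq a(r-1)^{i\omega}+b(r-1)^{-i\omega}$. Flux conservation gives

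$$\omega(|a|^2-|b|^2)=k,\qquad\mathcal T_l=\frac{k}{\omega|a|^2}.$$

Below, $C$ denotes constants independent of $l,\omega,s$.

**Step 1: an exact formula for the emission rate.** We continue $f$ around the singular points, following the monodromy method [18,19]. Near $r=0$,

$$f=c_0u+c\,(u\ln r+u_1),$$

where $u,u_1$ are real analytic and $u(0)=1$. Thus $c=-\lim_{r\to0}\Delta f'$.

For real $k>0$, the current $\Delta\,\mathrm{Im}(\bar ff')$ is constant on each real interval between singular points. On $(0,1)$, reached through the upper half-plane, it equals

$$\omega(e^{-2\pi\omega}|a|^2-e^{2\pi\omega}|b|^2)=-\mathrm{Im}(\bar c_0c).$$

Passing to $r<0$ replaces $c_0$ by $c_0+i\pi c$, which adds $\pi|c|^2$ to the current. At $r\to-\infty$ the current is $ke^{-2\pi\eta}$. Eliminating $a$ and $b$ gives

$$N_l=\frac{e^{-2\pi\omega}}D,\qquad D=e^{2\pi\omega}-e^{-2\pi\eta}+H,\qquad H=\frac{\pi|c|^2}k. \tag{14}$$

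**Step 2: a barrier bound.** For $0\le s<\omega^2$ and $l\ge\max(1,12\omega)$, we show that

$$\mathcal T_l\le512\,\frac{\omega^3}k\Big(\frac{6\omega}l\Big)^{3l/2}. \tag{15}$$

Let dots denote derivatives with respect to the tortoise coordinate $x$. Then $\psi=rf$ obeys $\ddot\psi=(V_0-\kappa^2)\psi$, where

$$V_0=\Big(1-\frac1r\Big)\Big(\frac\lambda{r^2}+\frac1{r^3}\Big),\qquad\kappa^2=k^2+\frac sr\le\omega^2.$$

The function $V_0-\kappa^2$ increases for $r\le4/3$. It is positive on $[4/3,2]$, where $V_0\ge\lambda/8>\omega^2$. For $r\ge2$, $rV_0$ decreases, and hence so does $V_0/\kappa^2$. There are therefore exactly two turning points $x_1<x_2$, with $r(x_1)<4/3$ and $r(x_2)>2$.

Put $\mathcal E=|\dot\psi|^2+(\kappa^2-V_0)|\psi|^2$. Then

$$\dot{\mathcal E}=-|\psi|^2\frac{d(V_0-\kappa^2)}{dx},\qquad\frac d{dx}\frac{\mathcal E}{\kappa^2}=|\dot\psi|^2\frac{d\kappa^{-2}}{dx}-|\psi|^2\frac d{dx}\frac{V_0}{\kappa^2}.$$

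So $\mathcal E$ decreases for $x<x_1$, starting from a value at most $4\omega^2|a|^2$. Also $\mathcal E/\kappa^2$ increases to $2$ for $x>x_2$. Consequently $|\dot\psi(x_1)|\le2\omega|a|$ and $|\dot\psi(x_2)|\le\sqrt2\,\omega$.

Let $\chi$ be the real solution with $\chi(x_1)=1$, $\dot\chi(x_1)=0$. Since $\mathrm{Im}[\overline{\dot\psi(x_1)}\,\dot\psi(x_2)]=-k\dot\chi(x_2)$, we obtain

$$\mathcal T_l\le\frac{8\omega^3}{k\,\dot\chi(x_2)^2}.$$

Both $\chi$ and $\dot\chi$ increase inside the barrier. On $2\le r\le r_1=l/3\omega$ we have $\omega^2\le\lambda(1-1/r)/4r^2$. With $\nu=3l/4$, this gives

$$\frac{d\chi}{dr}\ge\dot\chi,\qquad\frac{d\dot\chi}{dr}\ge\frac{\nu(\nu+1)}{r^2}\chi.$$

Comparing with the corresponding Euler equation, and using $r_1\ge4$,

$$\dot\chi(x_2)\ge\frac{\nu(\nu+1)}{2(2\nu+1)}\Big[\Big(\frac{r_1}2\Big)^\nu-\Big(\frac{r_1}2\Big)^{-\nu-1}\Big]\ge\frac18\Big(\frac{r_1}2\Big)^\nu.$$

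This proves (15).

Together with $\mathcal T_l\le1$, the bound gives $\sum_l(2l+1)\mathcal T_l\le C(1+\omega^2+\omega^3/k)$. Using $\omega\,d\omega=k\,dk$ in (2) now yields the continuity of $\Phi$ and the bound $\Phi\le Ce^{-\sqrt s}$.

**Step 3: analyticity in the mass.** Put $\Lambda=1+l+\omega$. We show that $N_l$ extends holomorphically in $s$, with

$$|N_l(\omega,s)|\le2N_l(\omega,0)\quad\text{for}\quad|s|\le\varrho_l=\frac{\omega^2}{C\Lambda^6\ln(2+1/\omega)}. \tag{16}$$

Take complex $s$ with $|s|\le R=\omega^2/(2+\omega)$. Then $|k|$ is comparable to $\omega$, $|\arg k|\le\pi/12$, and $|\eta|\le C\omega$. We work on the ray $y=-r=ve^{-i\pi/3}$, $v>0$, along which $f$ decays.

*Growth of $c$.* For $v\ge1$, the normal-form equations satisfied by $\sqrt\Delta f$ and by $w=e^{ikr}r^{i\eta}$ have potentials differing by $O(\Lambda^2/v^2)$. For $v\ge v_0=C\Lambda^2/\omega$, $|w|$ decreases at a rate of at least $\omega/4$.

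The Volterra equation for $h=\sqrt\Delta f/w$ therefore has a kernel bounded by $C\Lambda^2/(\omega v^2)$. For a large enough constant in $v_0$ it is a contraction on $[v_0,\infty)$. Thus $h$ is holomorphic in $s$, with $|h|\le2$ and $|h'|\le C\omega$. Also $\ln|w(v_0)|\le C\Lambda\ln v_0$.

On $[1,v_0]$, the vector $(f,\Delta f'/v)$ obeys a linear system with matrix norm at most $C\Lambda^4/v$. On $(0,1]$ we have $|U|\le C\Lambda^2$ and

$$|f(v)|\le|f(1)|+\ln(1/v)\sup_{[v,1]}|\Delta f'|.$$

Gronwall's inequality on these two intervals shows that $c(s)$ is holomorphic. It also shows that the continuation $H(s)=\pi c(s)\overline{c(\bar s)}/k$ obeys

$$\ln|H|\le B=C\Lambda^5\ln(2+1/\omega). \tag{17}$$

*Absence of zeros.* If $c(s)=0$, then $f$ is regular at $r=0$. Multiplying (13) by $\bar f$ and integrating along the ray gives

$$\int_0^\infty\Big[v(1+y)|f_v|^2+e^{-i\pi/3}\Big(\lambda+\frac{\omega^2v^3}{1+y}+sy^2\Big)|f|^2\Big]dv=0.$$

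All terms except the one containing $s$ have argument in $[-\pi/3,0]$. Moreover, $\frac{\sqrt3}2(1+v)\le|1+y|\le1+v$. Multiplying by $e^{i\pi/6}$ and taking the real part yields

$$\frac34J\le|s|\int v^2|f|^2dv,\qquad J=\int\Big[v(1+v)|f_v|^2+\frac{\omega^2v^3}{1+v}|f|^2\Big]dv.$$

Integration by parts gives $\int v|f|^2\le\int v^2|f||f_v|\le J/2\omega$. Since $v^2\le v^3/(1+v)+v$, it follows that $\int v^2|f|^2\le J/2R$. This forces $|s|\ge3R/2$, a contradiction.

*Conclusion.* The function $B-\ln|H|$ is thus harmonic and nonnegative in $|s|<R$. Harnack's inequality gives

$$\ln|H(s)|\le(1-\epsilon)\ln H(0)+\epsilon B,\qquad\epsilon=2|s|/R.$$

We have $H(0)\le D(0)$ and $D(0)\ge2\sinh2\pi\omega\ge e^{-B}$. Therefore $|H(s)|\le eD(0)$ for $|s|\le R/4B$.

Also $|\eta-\omega|\le C|s|^2/\omega^3\le C\min(\omega,1)$, so the other terms of $D$ are bounded by $CD(0)$. By the Schwarz lemma, $|D(s)-D(0)|\le D(0)/2$ on a disc smaller by a fixed factor. This proves (16).

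**Step 4: the s-wave at low frequency.** We derive Unruh's Coulomb factor [20] with a controlled error. Let $l=0$, $0<k\le2\omega$ and $\eta\le\eta_0$, with $\omega$ small. Constants in this step may depend on $\eta_0$.

On the real axis $y=-r>0$, put $\xi=1/\ln(1+1/y)$ and $\varphi=\xi u$. Then $\varphi\sim\xi$ at $\xi=0$, and

$$\varphi_{\xi\xi}+\frac{k^2y^3(1+y)-\omega^2y^3}{\xi^4}\,\varphi=0.$$

Since $y=\xi-\frac12+O(1/\xi)$ at infinity, the coefficient of $\varphi$ equals $k^2-2k\eta/\xi+\delta(\xi)$, with $|\delta|\le C\omega^2/[\xi(1+\xi)]$.

For bounded $\eta$, the Coulomb functions obey $|F_0(\eta,z)|\le Cz/(1+z)$ and $|G_0(\eta,z)|\le C$. At the origin $F_0\sim C_0z$, with $C_0^2=2\pi\eta/(e^{2\pi\eta}-1)$. Variation of constants and Gronwall's inequality then give the asymptotic amplitude of $\varphi$ as $\mathcal A=(1+O(\varepsilon))/(C_0k)$, where

$$\varepsilon=\int_0^\infty\frac{\xi|\delta|}{1+k\xi}\,d\xi\le C\omega^2\ln\frac1\omega.$$

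The last bound uses $k\ge\omega^2/2\eta_0$.

The Wronskian of $u$ and $f$, evaluated at $r=0$ and at $r=-\infty$, gives $|c|=k\mathcal Ae^{-\pi\eta}$. Thus

$$\Xi\equiv\frac{kH}\pi\,\frac{2\pi\eta}{1-e^{-2\pi\eta}}-1=O\Big(\omega^2\ln\frac1\omega\Big). \tag{18}$$

Insert this into (14), using $k(e^{2\pi\omega}-e^{-2\pi\eta})=O(\omega^2)$. The result is

$$|N_0-N_*|\le\frac{C\omega^{7/2}}k,\qquad N_*=\frac k\pi+\omega^2-\frac s2-2\omega k. \tag{19}$$

We also need complex $s$. By (17), $\Xi$ is holomorphic and bounded by $\omega^{-C}$ in $|s|<\omega^2/3$, and it obeys (18) on the real diameter. In either half-disc, the arc has harmonic measure $O(\vartheta)$ at points with $|s|\le\vartheta\omega^2$. For a small fixed $\vartheta$, the two-constants theorem [21] therefore gives $\Xi=O(\omega^{3/2})$ at those points. Hence, for some fixed $\omega_0<1/12$,

$$|N_0-N_*|\le C\omega^{5/2}\qquad(|s|\le\vartheta\omega^2,\ \omega<\omega_0). \tag{20}$$

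**Step 5: integration over frequencies.** Put $X_0=N_0-N_*\mathbf 1_{\omega<\omega_0}$ and $X_l=N_l$ for $l\ge1$. The explicit part contributes

$$\frac1{2\pi}\int_{\sqrt s}^{\omega_0}\omega N_*\,d\omega=\frac{s^2}{16\pi}\ln\frac1s+(\text{a function analytic at }s=0). \tag{21}$$

Only the term $-2\omega k$ is responsible for the logarithm, through

$$\int_{\sqrt s}^{\omega_0}\omega^2k\,d\omega=\frac18\Big[\omega k(2\omega^2-s)-s^2\ln\frac{\omega+k}{\sqrt s}\Big]_{\omega=\omega_0}.$$

It remains to show that the $X_l$ contribute a quadratic polynomial plus $o(s^2)$.

*The region $k\ge\omega/2$.* Each $X_l$ is bounded by a quantity $b_l(\omega)$, both for real $0\le s\le3\omega^2/4$ and on a complex disc of radius $\varrho_l\le1$. By (15), (16), (19) and (20), we may take:

- for $l=0$ and $\omega<\omega_0$: $b_0=C\omega^{5/2}$, with $\varrho_0$ replaced by $\vartheta\omega^2$;
- for $l\ge\max(1,12\omega)$: $b_l=C\omega^2(6\omega/l)^{3l/2}/(e^{4\pi\omega}-1)$;
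- in the remaining cases, all of which have $\omega\ge\omega_0$: $b_l=2/(e^{4\pi\omega}-1)$.

These choices satisfy

$$\int_0^\infty\sum_l(2l+1)\,\omega\,b_l\,\varrho_l^{-2}\,d\omega<\infty. \tag{22}$$

Indeed, the integrand is $O(\omega^{-1/2}\ln^2\omega)$ at zero and decays exponentially at infinity.

Let $Y_l$ be the quadratic Taylor polynomial of $X_l$ at $s=0$. Cauchy's estimates, applied separately for $s\le\varrho_l/2$ and $s>\varrho_l/2$, give

$$\big|X_l\mathbf 1_{s\le3\omega^2/4}-Y_l\big|\le11\,b_l\,s^2/\varrho_l^2\qquad(s>0).$$

For fixed $l$ and $\omega$ the left side is $o(s^2)$. By (22) and dominated convergence, this region contributes a quadratic polynomial plus $o(s^2)$.

*The threshold region $k<\omega/2$.* Here $s<\omega^2<4s/3$ and $\omega\,d\omega=k\,dk$. Fix $\epsilon\in(0,1/2)$.

By (15), the modes with $l\ge1$ sum to $O(\omega^{7/2}/k)$. By (19), $X_0$ obeys the same bound for $k\ge\epsilon\omega^2$, with a constant depending on $\epsilon$. These terms contribute $O(s^{9/4})$.

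For $k<\epsilon\omega^2$ we have $\eta>1$, so (14) gives $N_0\le2$. This part contributes at most $C\epsilon^2s^2$. Since $\epsilon$ is arbitrary, the whole threshold region is $o(s^2)$.

Together with (21) this proves (12). Finally, $\Phi_0>0$ is the massless Hawking power. ∎

## V. Conclusions and Discussion

Within the prescription (3), dimensional reduction alone can prevent complete evaporation. No inner horizon is needed, and the temperature keeps rising. Three dimensions play distinct roles for a power-law propagator in the black-body analysis:

- The luminosity is bounded for $d_s\le2$.
- The lifetime is infinite for $d_s\le8/5$.
- The luminosity saturates at $M^2$ below $d_s=4/3$.

The model of [11] lies between the first two thresholds, which explains its bounded luminosity and finite lifetime. The values reported in [5,6] lie below $8/5$, although the error bar of [6] reaches across it.

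These three statements also hold with exact gray-body factors. One point remains open there: we have fixed the sign of $c_g(\alpha)$ only near $\alpha=0$ and $\alpha=2$. Complete evaporation for every $d_s>8/5$ is therefore proved only in the black-body approximation. A negative $c_g$ would keep the mass away from zero. The remnant result for $d_s\le8/5$ does not depend on this sign.

The physical scope is that of [11]. We assume a thermal spectrum, a quasi-static Schwarzschild background, and a flux linear in the propagator. The last assumption has not been derived from a conserved stress tensor, and the sum rules (7) make $\rho$ indefinite, as noted in [12]. The dressing must also apply to every emitted species, since a single undressed massless field restores a finite lifetime.

Finally, the objects in the table keep shrinking, so they are not Planck-mass relics. If the crossover scale $m$ lies well below the Planck scale, the slow decay already sets in for $1\ll M\ll1/m$, where the geometry can be treated classically. It would be interesting to test this regime with two-point functions computed in a specific quantum gravity program.
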